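# The price of betting: sharp martingale bounds for merging independent e-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk and Wang proved that every function that merges $K$ sequential e-values is dominated by a betting martingale. We extend this theorem to a scale of weaker assumptions that ends at independence. If a function is valid whenever each conditional law is chosen from at most $m$ possibilities, then it is dominated by $2^{K-1}/m$ times a betting martingale. This constant is optimal for all $1\le m\le 2^{K-1}$.

For independent e-values, allowing reordering and randomization lowers the optimal constant from $2^{K-1}$ to between $2^K/(K+1)$ and $O(2^K\log K/K)$. We also characterize the precise merging functions for independent e-values and show that their optimal constant is $\Theta(2^K/K)$. Finally, we answer two questions of Vovk and Wang negatively: increasing, precise merging functions can be exponentially far from all mixtures of reordered martingales.

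## 1. Introduction

### Definitions

Fix $K\ge2$ and let $[K]=\{1,\dots,K\}$. An *e-variable* is a nonnegative random variable with mean at most 1, and an *e-law* is the distribution of an e-variable. E-variables $E_1,\dots,E_K$ are *sequential* if $\mathbb E[E_k\mid E_1,\dots,E_{k-1}]\le1$ for all $k$.

A Borel function $F:[0,\infty)^K\to[0,\infty)$ is *se-merging* if $\mathbb EF(E_1,\dots,E_K)\le1$ for all sequential e-variables. It is *ie-merging* if this holds for all independent e-variables. An ie-merging function is *admissible* if no other ie-merging function dominates it. Domination is always pointwise, and "increasing" is meant in the weak sense.

We use three classes from [1], normalized to have initial capital 1.

* $\mathcal M$ consists of the *martingale merging functions* $\prod_k(1-s_k+s_kx_k)$, where each bet $s_k\in[0,1]$ is a Borel function of $x_1,\dots,x_{k-1}$.
* $\mathcal G$ consists of the *generalized martingale merging functions*, that is, mixtures of reordered martingales. A reordered martingale is a product of the same form in which both the next coordinate to be read and the bet on it are Borel functions of the values already read.
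* $\mathcal P$ consists of the *precise* ie-merging functions. These have mean exactly 1 whenever the inputs are independent with mean 1.

We have $\mathcal M\subseteq\mathcal G\subseteq\mathcal P$ (see Section 4). For each of these classes $\mathcal C$, put
$$\|F\|_{\mathcal C}=\inf\{c:F\le cM\text{ for some }M\in\mathcal C\},\qquad \kappa(\mathcal C)=\sup_{F\text{ ie-merging}}\|F\|_{\mathcal C}.$$

### Previous results

The main theorem of Vovk and Wang [1, Theorem 1] says that every se-merging function is dominated by a member of $\mathcal M$. Clerico [2] extended this to e-processes under finitely many conditional moment constraints. Both theorems assume validity under *all* laws that satisfy the conditional constraints. Under arbitrary dependence, the admissible merging functions are the weighted averages of the inputs and the constant 1 (Wang [3]).

Much less is known under independence. An example of Zhenyuan Zhang in [1, Section 6] is an ie-merging function that is not dominated by any member of $\mathcal G$. It is neither increasing nor precise. In [1, Section 7], Vovk and Wang ask for simple examples of this kind (Question 2), and pose two further questions.

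* Question 3: is every increasing ie-merging function dominated by a member of $\mathcal G$?
* Question 4: is $\mathcal P=\mathcal G$?

Ming, Ramdas, Shen, Wang and Waudby-Smith [4] give tests that are valid for independent e-variables, and more generally for *co-valid* ones, but not for all sequential ones. Co-valid means that $\mathbb E[E_k\mid (E_j)_{j\ne k}]\le 1$ for all $k$.

I know of no earlier answer to Question 3 or 4. I also know of no earlier result on the growth of the constants $\kappa$, apart from the elementary upper bound $2^K$ that follows from (1) below.

### New results

Say that $E_1,\dots,E_K$ have *at most $m$ regimes* if, for each $k$, the conditional law of $E_k$ given $E_1,\dots,E_{k-1}$ belongs almost surely to a fixed list of at most $m$ e-laws. The list may depend on $k$. Having one regime is the same as being independent e-variables.

**Theorem 1.** Let $1\le m\le2^{K-1}$ be an integer. Suppose that a Borel function $F\ge0$ satisfies $\mathbb EF(E_1,\dots,E_K)\le1$ whenever the inputs have at most $m$ regimes. Then
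$$F\le\frac{2^{K-1}}{m}\,M\qquad\text{for some }M\in\mathcal M.$$
For every $K$ and $m$ the constant is the smallest possible, even for continuous increasing $F$. In particular, $\kappa(\mathcal M)=2^{K-1}$.

The case $m=2^{K-1}$ contains the main theorem of [1]. Corollary 6 below gives the corresponding sharp extension of Clerico's theorem at a fixed horizon.

Write $x_{-k}$ for $x$ with coordinate $k$ removed, and define $x_{-D}$ similarly for a set $D$.

**Theorem 2.**

(a) A Borel function $P\ge0$ belongs to $\mathcal P$ if and only if
$$P(x)=1+\sum_{k=1}^Kg_k(x_{-k})(x_k-1)$$
for some real Borel functions $g_k$. Every such $P$ is admissible.

(b) We have
$$\frac{2^K}{K+1}\le\kappa(\mathcal P)\le2\mathrm e\,\frac{2^K}{K+1}.$$

**Theorem 3.**
$$\frac{2^K}{K+1}\le\kappa(\mathcal G)\le225\,\lceil\log_2K\rceil\,\frac{2^K}{K}.$$

**Theorem 4.**

(a) The function
$$F_0(x)=1+\prod_{k=1}^K(x_k-1)^+-\prod_{k=1}^K(1-x_k)^+$$
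is a symmetric, continuous, increasing, precise and admissible ie-merging function, and $\|F_0\|_{\mathcal G}\ge1+1/K$.

(b) The supremum of $\|F\|_{\mathcal G}$ over continuous increasing $F\in\mathcal P$ is at least $\frac1K\binom K{\lfloor K/2\rfloor}$.

Thus Questions 3 and 4 have negative answers for every $K\ge2$, and $F_0$ is a simple example of the kind sought in Question 2.

Two matters remain open. The bounds in Theorem 3 differ by a factor of order $\log K$, and we do not describe the admissible ie-merging functions that are not precise.

## 2. Tools

Write $x^S=\prod_{k\in S}x_k$ and $\Pi(x)=\prod_k\max(x_k,1)$. We also apply $\Pi$ to subvectors.

**Two-point laws.** For $0\le a<1<b$, the mean-one law on $\{a,b\}$ is
$$\mu_{a,b}=\frac{b-1}{b-a}\,\delta_a+\frac{1-a}{b-a}\,\delta_b.$$
Let $\nu_t=\delta_t$ for $t\le1$ and $\nu_t=\mu_{0,t}$ for $t>1$. This e-law gives mass $1/\max(t,1)$ to $t$. Integrating against $\bigotimes_k\nu_{x_k}$ shows that every ie-merging $F$ satisfies
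$$F\le\Pi\le2^KN,\qquad\text{where }N(x)=\prod_k\frac{1+x_k}{2}\in\mathcal M.\tag{1}$$
Compare [5, Proposition 4.2].

**Layers.** For any finite nonempty set $\Gamma$ and any $\varepsilon\in(0,1)$, there are continuous increasing functions $u_z\ge0$ and distinct numbers $b_z\ge1/\varepsilon$, indexed by $z\in\Gamma$, such that
$$\sum_{z\in\Gamma}u_z(t)=t\quad(t\ge0),\qquad u_z(b_z)\ge(1-\varepsilon)b_z.\tag{2}$$
To construct them, identify $\Gamma$ with $\{1,\dots,q\}$ and put $b_0=0$ and $b_i=\varepsilon^{-i}$ for $i\ge1$. Take $u_i(t)=\min(t,b_i)-\min(t,b_{i-1})$ for $i<q$, and $u_q(t)=(t-b_{q-1})^+$.

**Measurability.** Analytic sets are closed under countable unions and intersections, and under Borel images and preimages. Lusin's separation theorem says that disjoint analytic subsets of a Polish space can be separated by a Borel set [6, Section 14].

A function $f$ is *upper semianalytic* if every set $\{f>r\}$ is analytic. This property is preserved by sums, by multiplication by nonnegative Borel functions, and by taking the supremum over a variable that ranges over a Borel set.

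**Lemma 5.** If $0\le L\le U<\infty$, and $L$ and $-U$ are upper semianalytic, then some Borel function $\gamma$ satisfies $L\le\gamma\le U$.

*Proof.* For each rational $r>0$, choose a Borel set $B_r$ that contains $\{L>r\}$ and is disjoint from $\{U<r\}$. Put $\gamma=\sup_r r\mathbf 1_{B_r}$. ∎

This lemma is standard. Clerico [2] also obtains Borel bets by selection from semianalytic value functions.

## 3. Proof of Theorem 1

Put $c_0=2^{K-1}/m$.

**Step 1: pruning.** A *binary tree law* is a law on $[0,\infty)^K$ whose successive conditional laws are e-laws with at most two atoms. We claim that $\mathbb E_QF\le c_0$ for every such $Q$.

At most $2^{K-1}$ histories $h$ of length $K-1$ have positive probability. Let
$$c_h=\mathbb E_Q\big[F\,\mathbf 1\{(E_1,\dots,E_{K-1})=h\}\big].$$
Keep the $m$ histories with the largest $c_h$, or all of them if there are fewer than $m$. The kept values of $c_h$ sum to at least $\mathbb E_QF/c_0$.

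Fix one kept history $h^*$ and define a new law $Q'$ as follows. At every prefix of a kept history, including the whole history, retain the conditional law of $Q$. At every other history of length $k$, use the conditional law of $Q$ at the length-$k$ prefix of $h^*$.

The law $Q'$ has at most $m$ regimes, and each kept history still contributes $c_h$. Hence $\mathbb E_QF/c_0\le\mathbb E_{Q'}F\le1$.

**Step 2: constructing the bets.** Put $V_K=F$ and
$$V_k(x)=\sup_\mu\int V_{k+1}(x,t)\,\mu(dt),\qquad x\in[0,\infty)^k,$$
where $\mu$ ranges over e-laws with at most two atoms. By backward induction, $V_k$ is upper semianalytic, and $V_k(x)$ is the supremum of the mean of $F$ over binary tree continuations of $x$. Step 1 gives $V_0\le c_0$.

We construct finite Borel functions $C_k\ge V_k$, starting from $C_0=c_0$. Given $C_k$ and a history $x$, write $c=C_k(x)$ and $v(t)=V_{k+1}(x,t)$. The laws $\delta_a$ give $v(a)\le c$ for $a\le1$. The laws $\mu_{a,b}$ give
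$$\frac{v(b)-c}{b-1}\le\frac{c-v(a)}{1-a}\qquad(a<1<b).$$
Therefore
$$0\le L(x):=\sup_{b>1}\frac{(v(b)-c)^+}{b-1}\le U(x):=\inf_{0\le a<1}\frac{c-v(a)}{1-a}\le c.$$
Take $\gamma$ from Lemma 5 and set $C_{k+1}(x,t)=C_k(x)+\gamma(x)(t-1)$. Then $C_{k+1}\ge V_{k+1}$. The bets $s_{k+1}=\gamma/C_k$, with $0/0=0$, lie in $[0,1]$. They define $M\in\mathcal M$ with $c_0M=C_K\ge F$.

**Step 3: sharpness.** Use (2) with the subsets of $[K-1]$ as indices, and define
$$F(x)=\frac1m\sum_{S\subseteq[K-1]}x^S\,u_S(x_K).$$
This function is continuous and increasing. Suppose that the inputs have at most $m$ regimes, with laws $\mu_1,\dots,\mu_m$ at the last step. Since $\mathbb E\prod_{k\in S}E_k\le1$,
$$\mathbb EF\le\frac1m\sum_S\sum_{i=1}^m\int u_S\,d\mu_i\le1.$$

Now let $E_1,\dots,E_{K-1}$ be independent with law $\nu_{1/\varepsilon}$. When $\{k<K:E_k>0\}=S$, give $E_K$ the conditional law $\nu_{b_S}$. Every $M\in\mathcal M$ has mean 1 under this law, whereas
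$$\mathbb EF\ge\frac1m\sum_S(1-\varepsilon)^{K-1-|S|}\,\frac{u_S(b_S)}{b_S}\ge(1-\varepsilon)^Kc_0.$$
Letting $\varepsilon\downarrow0$ proves sharpness. ∎

### General moment constraints

Let $\mathcal X$ be a standard Borel space, $\Phi:\mathcal X\to\mathbb R^p$ a Borel map, and $C\subseteq\mathbb R^p$ a nonempty convex set. Consider the hypothesis that every $\Phi(X_k)$ is integrable and $\mathbb E[\Phi(X_k)\mid X_1,\dots,X_{k-1}]\in C$ almost surely.

An e-process is a nonnegative adapted Borel process whose mean is at most 1 at every bounded stopping time, under every law in the hypothesis. Clerico [2, Theorem 1] proves that every e-process is pointwise dominated by a predictable product of one-step e-variables that are affine in $\Phi$. These factors are set to $+\infty$ at points that no one-step null law can charge.

**Corollary 6.** Let $1\le m\le(p+1)^{K-1}$ be an integer. Suppose that a Borel function $F\ge0$ on $\mathcal X^K$ has mean at most 1 under every law in this hypothesis that uses at most $m$ conditional laws at each step. Then $F$ is dominated by $(p+1)^{K-1}/m$ times such a product at time $K$. For every $p\ge1$, $K$ and $m$, there are $\mathcal X,\Phi,C$ for which this constant is optimal.

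*Proof.* Put $c_1=(p+1)^{K-1}/m$. Fix any law in the hypothesis, and choose conditional kernels that satisfy the constraint at every history. Let $v_k$ be the conditional mean of $\min(F,n)$ after $k$ steps, computed from these kernels.

The mean of an integrable random vector lies in the convex hull of its range. So the kernel at any history of length $k$ can be replaced by a finitely supported law with the same mean of $(\Phi,v_{k+1})$. Now maximize the mean of $v_{k+1}$ over the laws on this finite support that have the same mean of $\Phi$. This is a linear program with $p+1$ equality constraints, so some maximizer has at most $p+1$ atoms.

Make these replacements from the root forward. The result is a tree law with at most $(p+1)^{K-1}$ histories of length $K-1$, and the mean of $\min(F,n)$ has not decreased. The pruning argument of Step 1 bounds this mean by $c_1$. Letting $n\to\infty$ gives $\mathbb EF\le c_1$. Apply Clerico's theorem to the process that equals $0$ before time $K$ and $F/c_1$ from time $K$ on.

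For sharpness, take $\mathcal X=[0,\infty)^p$, $\Phi(x)=x$ and $C=[0,1]^p$. With the convention $x_{k,0}=1$, let
$$F(x)=\frac1m\sum_{i\in\{0,\dots,p\}^{K-1}}u_i(x_{K,1})\prod_{k<K}x_{k,i_k}.$$
Validity follows as in Step 3. Take $\varepsilon<1/p$. For $k<K$, independently, let $X_k$ equal $\varepsilon^{-1}$ times each unit vector with probability $\varepsilon$, and let it be zero otherwise. On the history indexed by $i$, let $X_{K,1}$ have law $\nu_{b_i}$ and let the other components of $X_K$ be zero. This law satisfies the hypothesis, and $\mathbb EF\ge(1-p\varepsilon)^Kc_1$. ∎

## 4. Proof of Theorem 2

### The characterization

Suppose that $P\ge0$ has the form in (a). Its mean is clearly 1 under every product of finitely supported mean-one laws. Every mean-one law $\mu\ne\delta_1$ is a mixture of such laws:
$$\mu=\mu(\{1\})\,\delta_1+\frac{1}{\int(t-1)^+\mu(dt)}\iint_{a<1<b}(b-a)\,\mu_{a,b}\;\mu(da)\,\mu(db).$$
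This two-point reduction is also used in [1, Proposition 1]. By Tonelli's theorem, $P$ has mean 1 under every product of mean-one laws.

For any e-law $\mu$ and any $\varepsilon\in(0,1)$, some law of the form $(1-\varepsilon)\mu+\varepsilon\delta_t$ has mean 1. Hence $(1-\varepsilon)^K\mathbb EP\le1$ for all independent e-variables. Letting $\varepsilon\downarrow0$ gives $P\in\mathcal P$.

Every point is an atom of some product of mean-one laws. So $P$ cannot be increased at any point without losing validity, and it is admissible.

Conversely, let $P\in\mathcal P$. Define
$$T_kf(x)=f(x)+(x_k-1)f(x_{-k},0),$$
where $(x_{-k},t)$ denotes $x$ with coordinate $k$ replaced by $t$.

The signed measure $\delta_t+(t-1)\delta_0$ is a linear combination of mean-one laws. It equals $t\nu_t$ if $t\ge1$, and $(2-t)\mu_{t,2}-2(1-t)\mu_{0,2}$ if $t<1$. Thus $T_K\cdots T_1(P-1)=0$, and telescoping gives
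$$P-1=\sum_{k=1}^K(I-T_k)\,T_{k-1}\cdots T_1(P-1).$$
The $k$th term is $x_k-1$ times a Borel function of $x_{-k}$. This proves (a).

In a reordered martingale, the amount staked on coordinate $k$ does not depend on $x_k$. So reordered martingales have the form in (a), and Tonelli's theorem gives $\mathcal G\subseteq\mathcal P$.

### The lower bound

The construction uses the parity idea behind additive secret sharing and the no-signalling boxes of Popescu and Rohrlich [7].

Let $\Gamma$ be a vector space over $\mathbb F_2$ with basis $(h_S)_{S\subseteq[K]}$, and let $q=|\Gamma|$. For $z\in\Gamma$, choose distinct numbers $a_z\in[0,\varepsilon]$ and distinct numbers $b_z\ge1/\varepsilon$. Let $W_S$ consist of the $q^{K-1}$ points $x$ of the form
$$x_k=b_{z_k}\ \ (k\in S),\qquad x_k=a_{z_k}\ \ (k\notin S),\qquad\text{where }z_1+\dots+z_K=h_S.$$
Define
$$F(x)=\frac1{K+1}\sum_Sx^S\,\mathbf 1_{W_S}(x).$$

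*The function $F$ is ie-merging.* For independent e-variables, both $p_k(z)=\mathbb P(E_k=a_z)$ and $r_k(z)=b_z\mathbb P(E_k=b_z)$ are subprobability vectors on $\Gamma$. Moreover,
$$(K+1)\,\mathbb EF=\sum_S\ \sum_{z_1+\dots+z_K=h_S}\ \prod_{k\notin S}p_k(z_k)\prod_{k\in S}r_k(z_k).$$
The right side is affine and increasing in each of these $2K$ vectors. It is therefore maximized at point masses, say $p_k=\delta_{\alpha_k}$ and $r_k=\delta_{\beta_k}$. It then counts the sets $S$ for which
$$h_S=\sum_k\alpha_k+\sum_{k\in S}(\beta_k-\alpha_k).$$
All such $h_S$ lie in the span of $K+1$ vectors. They are linearly independent, so there are at most $K+1$ of them.

*Comparison with $\mathcal P$.* Let $W=\bigcup_SW_S$ and $w(x)=\prod_k|x_k-1|^{-1}$. Let $Q$ be the law on $W$ proportional to $w$.

For each $x\in W$ and each $k$, exactly one other point of $W$ agrees with $x$ off coordinate $k$. Its $k$th coordinate lies on the other side of 1. The values of $w(x)(x_k-1)$ at these two points cancel, so
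$$\mathbb E_Q[E_k\mid E_{-k}]=1.$$
By (a), $\mathbb E_QP=1$ for every $P\in\mathcal P$.

On $W_S$ we have $w(x)x^S\ge1$ and $w(x)\le\varepsilon^{|S|}(1-\varepsilon)^{-K}$. Therefore
$$\|F\|_{\mathcal P}\ge\mathbb E_QF=\frac{\sum_{W}wF}{\sum_Ww}\ge\frac{2^K}{K+1}\left(\frac{1-\varepsilon}{1+\varepsilon}\right)^K.$$
Let $\varepsilon\downarrow0$. Since $\mathcal G\subseteq\mathcal P$, this proves the lower bounds in both Theorem 2(b) and Theorem 3.

### The upper bound

Let $F$ be ie-merging. Fix $x$, a set $J\subseteq\{k:x_k<1\}$, and numbers $t_k>1$ for $k\in J$. Put
$$r_k=\frac{1-x_k}{t_k-1},\qquad\theta=\Big(1+\sum_{k\in J}r_k\Big)^{-1}.$$
Take independent inputs with the e-laws $(\delta_{x_k}+\theta r_k\delta_{t_k})/(1+\theta r_k)$ for $k\in J$, and $\nu_{x_k}$ for $k\notin J$. Since $\prod_{k\in J}(1+\theta r_k)\le\mathrm e$, validity gives
$$F(x)+\theta\sum_{k\in J}r_kF(x_{-k},t_k)\le\mathrm e\,\Pi(x).$$
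Dividing by $\theta\le1$ and using $F\ge0$, we obtain
$$F(x)+\sum_{k\in J}r_k\big(F(x_{-k},t_k)-\mathrm e\,\Pi(x)\big)\le\mathrm e\,\Pi(x).$$

Define the upper semianalytic functions
$$\gamma_k(x_{-k})=\sup_{t>1}\frac{\big(F(x_{-k},t)-\mathrm e\,\Pi(x_{-k})\big)^+}{t-1}.$$
For $k\in J$ we have $\Pi(x_{-k})=\Pi(x)$. Optimizing over $J$ and the $t_k$ therefore gives
$$F(x)+\sum_k\gamma_k(x_{-k})(1-x_k)^+\le\mathrm e\,\Pi(x).\tag{3}$$
Taking $x_k=0$ shows that $\gamma_k\le\mathrm e\,\Pi(x_{-k})$. By the definition of $\gamma_k$,
$$F(x)\le\mathrm e\,\Pi(x_{-k})+\gamma_k(x_{-k})(x_k-1)\qquad\text{if }x_k>1.\tag{4}$$

For $k=1,\dots,K$ in turn, use Lemma 5 to replace $\gamma_k$ by a Borel function lying between $\gamma_k$ and
$$\inf_{0\le x_k<1}\frac{\mathrm e\,\Pi(x)-F(x)-\sum_{i\ne k}\gamma_i(x_{-i})(1-x_i)^+}{1-x_k}.$$
Each replacement preserves (3) and (4). Now set
$$g_k(x_{-k})=\frac{\gamma_k(x_{-k})}{1+|\{i\ne k:x_i>1\}|}.$$

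Fix $x$ and let $S=\{k:x_k>1\}$ and $n=|S|$. Dividing (3) by $n+1$ gives
$$\frac{F(x)}{n+1}\le\frac{\mathrm e\,x^S}{n+1}+\sum_{k\notin S}g_k(x_{-k})(x_k-1).$$
If $n\ge1$, averaging (4) over $k\in S$ gives
$$F(x)\le\frac{\mathrm e}{n}\sum_{k\in S}x^{S\setminus\{k\}}+\sum_{k\in S}g_k(x_{-k})(x_k-1).$$
Add these two inequalities, or use the first alone if $n=0$. It follows that
$$F(x)\le\mathrm e\sum_{T\subseteq[K]}\frac{x^T}{|T|+1}+\sum_kg_k(x_{-k})(x_k-1).\tag{5}$$
The right side is nonnegative, and each monomial $x^T$ has the form in (a). So the right side is $c$ times a member of $\mathcal P$, where
$$c=\mathrm e\sum_{T\subseteq[K]}\frac1{|T|+1}=\mathrm e\,\frac{2^{K+1}-1}{K+1}.\qquad∎$$

*Remark.* The law $Q$ above is co-valid. Also $0\le g_k\le\mathrm e\,\Pi(x_{-k})$, so (5) can be integrated under any co-valid law. Hence the bounds in Theorem 2(b) also hold for the supremum of $\mathbb EF$ over all ie-merging $F$ and all co-valid inputs.

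## 5. The upper bound in Theorem 3

### A guessing game

Let $B$ be a set of size $d$. A *hint* for a nonempty set $D\subseteq B$ is a set $H_D\subseteq\{\pm1\}^D$ with $H_D\cap(-H_D)=\varnothing$. An *instance* consists of a vector $\sigma\in\{\pm1\}^B$ and hints such that $\sigma_D\in H_D$ for every nonempty $D\subseteq B$.

A player guesses the coordinates of $\sigma$ one at a time, in an order of her choice. Each coordinate is revealed after it is guessed. Whenever $D$ is the set of unrevealed coordinates, she is shown $H_D$ before her next move. She wins if all her guesses are correct.

**Lemma 7.** Some randomized strategy wins with probability at least $(d+1)2^{-d}$ on every instance.

*Proof.* There are finitely many instances and finitely many pure strategies. By the minimax theorem, it suffices to treat a random instance with a known law.

Let $p$ be the law of $\sigma$, and put $\hat p(T)=\mathbb E\sigma^T$, where $\sigma^T=\prod_{k\in T}\sigma_k$. We show by induction on $d$ that the player can win with probability at least $2^{-d}\Psi_d(p)$, where
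$$\Psi_d(p)=\sum_{T\subseteq B,\ |T|\text{ even}}\frac{d+1}{|T|+1}\,\hat p(T)^2.$$
This suffices, because the term $T=\varnothing$ equals $d+1$. The case $d=0$ is trivial.

Let $d\ge1$. The player sees $H_B$, and $\Psi_d$ is convex. By conditioning, we may therefore assume that $H_B$ is nonrandom. Then $p(\tau)p(-\tau)=0$ for all $\tau$, and Parseval's identity gives
$$\sum_T(-1)^{|T|}\hat p(T)^2=2^d\sum_\tau p(\tau)p(-\tau)=0.\tag{6}$$

The player chooses $k\in B$ uniformly at random. She guesses $\xi\in\{\pm1\}$ with probability $\pi_\xi=\mathbb P(\sigma_k=\xi)$. She then uses the inductive strategy for the conditional law of the instance on $B\setminus\{k\}$. For $T\not\ni k$,
$$\pi_\xi\,\mathbb E[\sigma^T\mid\sigma_k=\xi]=\tfrac12\big(\hat p(T)+\xi\,\hat p(T\cup\{k\})\big).$$
Omitting terms with $\pi_\xi=0$, we find that $2^d$ times her winning probability is at least
$$\begin{aligned}
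\frac2d\sum_k\sum_\xi\pi_\xi^2\,\Psi_{d-1}\big(p(\cdot\mid\sigma_k=\xi)\big)
&=\sum_k\ \sum_{T\not\ni k,\ |T|\text{ even}}\frac{\hat p(T)^2+\hat p(T\cup\{k\})^2}{|T|+1}\\
&=\sum_{|T|\text{ even}}\frac{d-|T|}{|T|+1}\,\hat p(T)^2+\sum_{|T|\text{ odd}}\hat p(T)^2.
\end{aligned}$$
By (6), the last sum equals $\sum_{|T|\text{ even}}\hat p(T)^2$. The total is therefore $\Psi_d(p)$. ∎

### Dominating a level set

Fix an ie-merging function $F$ and let $f=F/\Pi$. By (1), $f\le1$.

Put $\rho(t)=\min(t,1/t)$, with $\rho(0)=0$, and $\Delta_D(x)=\sum_{k\in D}\rho(x_k)$. Note that
$$1+t=\max(t,1)\,(1+\rho(t)).\tag{7}$$
Let $\sigma(x)$ be the sign vector with entry $+1$ where $x_k>1$ and entry $-1$ elsewhere.

**Lemma 8.** For integers $\ell\ge2$ and $j\ge1$, there is $M_{\ell,j}\in\mathcal G$ such that
$$M_{\ell,j}\ge\frac{K}{28\,\ell j}\,N\qquad\text{on }W:=\{x:f(x)>1/\ell,\ \Delta_{[K]}(x)\le j\}.$$

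*Proof.* Put $\eta=1/(4\ell)$, $n=12\ell j$ and $d=\lfloor K/n\rfloor$. If $d=0$, take $M_{\ell,j}=N$. Assume from now on that $d\ge1$.

Call $D\subseteq[K]$ *light* for $x$ if $\Delta_D(x)\le\eta$. For nonempty $D$ and $\tau\in\{\pm1\}^D$, define the analytic set
$$A_{D,\tau}=\{y_{-D}:\ y\in W,\ D\text{ is light for }y,\ \sigma(y_D)=\tau\}.$$
Call a nonempty $D$ *ambiguous* for $x$ if it is light for $x$ and $x_{-D}\in A_{D,-\sigma(x_D)}$.

**Step 1: no $x\in W$ has $2\ell$ pairwise disjoint ambiguous sets.**

Suppose that $D_1,\dots,D_{2\ell}$ are such sets. Choose corresponding points $y^{(1)},\dots,y^{(2\ell)}\in W$. Thus $y^{(i)}$ agrees with $x$ off $D_i$ and has the opposite signs on $D_i$, and $D_i$ is light for both points.

For $k\in D_i$, one of $x_k$ and $y^{(i)}_k$ is at most $\eta$ and the other is at least $1/\eta$. Give $E_k$ the mean-one law on this pair. For all other $k$, give $E_k$ the law $\nu_{x_k}$. Take the coordinates independent.

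By the formula for $\mu_{a,b}$, the mean-one law on such a pair $\{t,t'\}$ gives $t$ mass at least $(1-\rho(t'))/\max(t,1)$. Consequently
$$\mathbb P(E=y^{(i)})\ge\frac{1-2\ell\eta}{\Pi(y^{(i)})}=\frac1{2\,\Pi(y^{(i)})}.$$
The points $y^{(i)}$ are distinct, so $\mathbb EF\ge\frac12\sum_if(y^{(i)})>1$. This is a contradiction.

**Step 2: the sets $A_{D,\tau}$ can be enlarged to Borel sets for which the conclusion of Step 1 still holds.**

Treat the finitely many pairs $(D,\tau)$ one at a time, always defining ambiguity by the current sets. Let $Y$ be the set of all $x_{-D}$ such that

* $x\in W$, $D$ is light for $x$, and $\sigma(x_D)=-\tau$; and
* $x$ has $2\ell-1$ pairwise disjoint ambiguous sets, all disjoint from $D$.

The set $Y$ is analytic. It is disjoint from $A_{D,\tau}$, because the conclusion of Step 1 holds for the current sets. Replace $A_{D,\tau}$ by a Borel superset disjoint from $Y$.

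A new violation at a point $x$ would have to use $D$, with $\sigma(x_D)=-\tau$, together with $2\ell-1$ sets that were already ambiguous. This would put $x_{-D}$ in both $Y$ and the new $A_{D,\tau}$, which is impossible.

**Step 3: betting.**

Fix $n$ disjoint blocks of $d$ coordinates each. For a block $B$, define $M_B$ as follows. First read all coordinates outside $B$, betting $1/2$ on each. Then follow the strategy of Lemma 7 on $B$, betting 1 when it guesses $+1$ and 0 when it guesses $-1$. Use the hints
$$H_D=\{\tau:\ x_{-D}\in A_{D,\tau}\setminus A_{D,-\tau}\}.$$
These satisfy $H_D\cap(-H_D)=\varnothing$. When $D$ is the unread set, $H_D$ is a Borel function of the values already read. On histories that come from no instance, let the strategy continue in any fixed way. Averaging over the strategy's randomization gives $M_B\in\mathcal G$.

Let $x\in W$. Call $B$ *good* if it is light for $x$ and contains no set that is ambiguous for $x$. For a good block, $\sigma(x_D)\in H_D$ for every nonempty $D\subseteq B$. When all guesses are correct, the capital is multiplied by $\Pi(x_B)$ on $B$. So Lemma 7 and (7) give
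$$M_B(x)\ge(d+1)2^{-d}\,\Pi(x_B)\prod_{k\notin B}\frac{1+x_k}2\ge(d+1)\,\mathrm e^{-\eta}N(x).$$

At most $j/\eta=4\ell j$ blocks are not light, and fewer than $2\ell$ contain an ambiguous set. So at least half of the blocks are good.

Let $M_{\ell,j}$ be the average of the $M_B$. Since $d+1\ge K/n$ and $\eta\le1/8$,
$$M_{\ell,j}(x)\ge\frac{K}{24\,\mathrm e^{1/8}\,\ell j}\,N(x)\ge\frac K{28\,\ell j}\,N(x).\qquad∎$$

### Summing over levels

Let $\Lambda=\lceil\log_2K\rceil$ and fix $x$. If $f(x)\le2^{-\Lambda}$, then (1) gives $F(x)\le(2^K/K)N(x)$.

Otherwise, choose $\ell\in\{2,4,\dots,2^\Lambda\}$ and $j\in[K]$ such that
$$1/\ell<f(x)\le2/\ell,\qquad j-1\le\Delta_{[K]}(x)\le j.$$
Since $1+r\ge2^r$ for $r\in[0,1]$, (7) gives $\Pi(x)\le2^{K+1-j}N(x)$. By Lemma 8,
$$F(x)\le\frac2\ell\,2^{K+1-j}N(x)\le112\,j\,2^{-j}\,\frac{2^K}K\,M_{\ell,j}(x).$$
Hence, at every point,
$$F\le\frac{2^K}K\Big(N+112\sum_{i=1}^{\Lambda}\sum_{j=1}^Kj\,2^{-j}M_{2^i,j}\Big).$$
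The coefficients in parentheses sum to at most $1+224\Lambda\le225\Lambda$, and $\mathcal G$ is convex. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

**(a)** The function $F_0$ is nonnegative, symmetric, continuous and increasing. A mean-one variable satisfies $\mathbb E(E-1)^+=\mathbb E(1-E)^+$, so $F_0$ has mean 1 for independent mean-one inputs. As shown in Section 4, this implies that $F_0$ is an admissible ie-merging function.

Suppose that $F_0\le cM$ with $M\in\mathcal G$. Let $\bar s$ be the average, over the mixture, of the first bet. For $b>1$,
$$1+(b-1)^K=F_0(b,\dots,b)\le c\,(1-\bar s+\bar sb)\,b^{K-1}.$$
Letting $b\to\infty$ gives $c\bar s\ge1$.

Let $y^{(k)}$ have coordinate $k$ equal to 0 and all other coordinates equal to 1. Then $F_0(y^{(k)})=1$. Every reordered martingale is at most 1 at each of these points. If it reads coordinate $k$ first, with bet $s$, then its value at $y^{(k)}$ is $1-s$. Therefore
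$$K\le c\sum_kM(y^{(k)})\le c\,(K-\bar s).$$
Adding $1\le c\bar s$ gives $c\ge1+1/K$.

**(b)** Let $r=\lfloor K/2\rfloor$. Take $\Gamma$, $q$ and $(h_S)$ from Section 4, and take $u_z$ and $b_z$ from (2).

For $z\in\Gamma^K$, let $n(z)$ be the number of $r$-element sets $S$ with $\sum_{k\in S}z_k=h_S$. These $h_S$ lie in the span of $z_1,\dots,z_K$, so $n(z)\le K$. Define
$$F(x)=\frac1K\sum_{|S|=r}\ \sum_{\substack{z\in\Gamma^S\\ \sum_{k\in S}z_k=h_S}}\ \prod_{k\in S}u_{z_k}(x_k)\;+\sum_{z\in\Gamma^K}\Big(1-\frac{n(z)}K\Big)\prod_{k=1}^Ku_{z_k}(x_k).$$
All coefficients are nonnegative, so $F$ is nonnegative, continuous and increasing.

For independent mean-one inputs, let $Z_1,\dots,Z_K$ be independent with $\mathbb P(Z_k=z)=\mathbb Eu_z(E_k)$. These are probability distributions by (2). Then
$$\mathbb EF=\mathbb E\,\frac{n(Z)}K+\mathbb E\Big(1-\frac{n(Z)}K\Big)=1,$$
so $F\in\mathcal P$.

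For each $r$-element set $S$, define a random point $X^{(S)}$ as follows. Choose labels $(z_k)_{k\in S}$ uniformly subject to $\sum_{k\in S}z_k=h_S$. Put $X^{(S)}_k=b_{z_k}$ for $k\in S$, and $X^{(S)}_k=0$ otherwise. Any $r-1$ of the labels are independent and uniform. By (2),
$$\frac{F(X^{(S)})}{\Pi(X^{(S)})}\ge\frac{(1-\varepsilon)^r}K.\tag{8}$$
We claim that every $M\in\mathcal G$ satisfies
$$\sum_{|S|=r}\mathbb E\,\frac{M(X^{(S)})}{\Pi(X^{(S)})}\le(1+\varepsilon)^K.\tag{9}$$

It suffices to prove this for one reordered martingale. Associate with it a selector that reads coordinates by the same rule. Just before reading a coordinate on which the bet is $s$, the selector *selects* that coordinate with probability $(s+\varepsilon)/(1+\varepsilon)$.

At a zero coordinate, the martingale's factor is $1-s$. At a coordinate $t\ge1/\varepsilon$, the factor is at most $t(s+\varepsilon)$. Hence the term indexed by $S$ in (9) is at most $(1+\varepsilon)^Kp_S$, where $p_S$ is the probability that the selector selects exactly $S$ on input $X^{(S)}$.

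Now run the selector in a simulation that does not depend on $S$. Show it 0 at each unselected coordinate. At each selected coordinate, show it $b_z$ with a fresh uniform label $z$. Stop at the $r$th selection, before showing that value.

Consider any simulated transcript that stops with selected set $S$. It reveals $r-1$ labels. Its probability is $q^{-(r-1)}$ times the product of the probabilities of the selector's decisions, both in the simulation and on input $X^{(S)}$. Every run on $X^{(S)}$ that selects exactly $S$ begins with such a transcript.

Thus $p_S$ is at most the probability that the simulation stops with $S$. These events are disjoint, so $\sum_Sp_S\le1$. This proves (9).

Combining (8) and (9) gives
$$\|F\|_{\mathcal G}\ge\frac1K\binom Kr\frac{(1-\varepsilon)^r}{(1+\varepsilon)^K}.$$
Letting $\varepsilon\downarrow0$ completes the proof. ∎
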